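\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Override, composition and iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Composition, override and while-do are basic ways of combining deterministic programs, viewed as partial functions. We give finitely many equations and two implications, true in every algebra of partial functions, from which all valid equations in these operations follow. This is a functional counterpart of Kozen's completeness theorem for Kleene algebra. It uses no union, no domain operation and no side conditions, and it extends to update. Equations alone do not suffice, even without loops: the equational theory of composition and override has no basis in finitely many variables.
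\end{abstract}

\maketitle

\section{Introduction}

Jackson and Stokes \cite{override} axiomatised override and update on partial functions, and proposed adding composition to signatures of this kind. Once composition is present, partial functions model deterministic programs, and one wants an algebra in which every identity between such programs can be derived, loops included.

Let $\mathcal{P}(X)$ be the set of partial functions on $X$, written on the right of their arguments and composed from left to right. The \emph{override} of $f$ and $g$ is given by
\[
\xi(f\sqcup g):=\begin{cases}\xi f&\text{if $\xi f$ is defined,}\\ \xi g&\text{otherwise.}\end{cases}
\]
It is also the prioritised choice of parsing expression grammars \cite{ford}. We write $f\le g$ for the equation $f\sqcup g=g$, which says that $f$ is a restriction of $g$. A \emph{test} $\beta$ is a restriction of the identity $1$, its complement is $\beta'$, and $0$ is the empty function. The program ``if $\beta$ then $f$ else $g$'' is the term $\beta f\sqcup\beta'g$. The program ``while $\beta$ do $f$'', written $(\beta:f)$, applies $f$ until $\beta$ fails, and is undefined if that never happens.

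For binary relations with union and star, the identities are captured by the finitely many quasiequations of Kleene algebra with tests \cite{kozen,kozensmith}. Functions are closed under neither operation, and their loops have been harder to axiomatise. The laws for while-do in \cite{tests} are shown to be complete for finite and periodic algebras. The complete system for guarded Kleene algebra with tests \cite{gkat} has infinitely many unique fixed point rules. These carry a syntactic side condition, without which they fail for functions. Schmid, Kapp\'e, Kozen and Silva \cite[\S9]{coeq} write:
\begin{quotation}
``We would like to generalize the results of the present paper to an axiomatization in which the loop is a least fixpoint w.r.t.\ an order.''
\end{quotation}

Override supplies such an order without leaving the class of functions. Let $\Sigma$ state that composition forms a monoid with zero, that the tests form a Boolean algebra with composition as meet and bounds $0,1$, that $\sqcup$ is associative with identity $0$, and that
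\begin{align}
x\sqcup y\sqcup x&=x\sqcup y,\label{eq:lrb}\\
x(y\sqcup z)&=xy\sqcup xz,\label{eq:dist}\\
x\sqcup(x\sqcup y)z&=x\sqcup yz,\label{eq:off}\\
xz&\le(x\sqcup y)z,\label{eq:on}\\
\beta\sqcup\beta'&=1,\label{eq:test}\\
(\beta:x)&=\beta x(\beta:x)\sqcup\beta',\label{eq:unroll}\\
(\beta:x)&=(\beta:x)\beta',\label{eq:exit}
\end{align}
together with the two implications
\begin{gather}
x\sqcup u=x\sqcup v\And (x\sqcup y)z\sqcup u=(x\sqcup y)z\sqcup v\ \rightarrow\ xz\sqcup u=xz\sqcup v,\label{eq:cases}\\
\beta xz\le z\ \rightarrow\ (\beta:x)z\le z.\label{eq:park}
\end{gather}
We prove that
\begin{itemize}
\item every equation valid for functions with composition, override, tests and while-do follows from $\Sigma$ (Theorem \ref{thm:main}), and
\item no finite set of equations does the same, even for composition and override alone (Theorem \ref{thm:nfb}).
\end{itemize}
In particular, with override as the only auxiliary operation, equivalence of while programs has a finite least fixed point axiomatisation that is closed under substitution.

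Sections \ref{sec:other} and \ref{sec:ideals} discuss related signatures and set up the representations we need. Section \ref{sec:nfb} treats composition and override. Section \ref{sec:while} proves the main theorem, and Section \ref{sec:update} extends it to update.

\section{Preliminaries: related operations and earlier work}\label{sec:other}

From now on ``function'' means partial function. Terms are built from finitely many program variables, called \emph{actions}, and from Boolean combinations of finitely many test variables. An \emph{atom} is a minimal nonzero such combination. An equation is \emph{valid} if it holds under every interpretation by functions. In the terminology of \cite{override}, our subject is \emph{weak completeness}: the derivability of all valid equations.

Override on its own has the equational theory of left regular bands \cite{override}. Finite axiomatisations involving both override and composition are known when the signature can also restrict one function to the domain of another. This is done with antidomain in \cite{modrest} and with domain restriction in \cite{restriction}; Lemay and Nester \cite{lemaynester} study override in restriction categories. Our signature has no such operation.

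For iteration, the theories of Bloom and \'Esik \cite{bloomesik} axiomatise arbitrary flowcharts, using many sorts and several exits. While programs cannot express all flowcharts \cite{kozentseng}, and this obstructs the usual completeness proofs. A finite system with a side condition is complete for the skip-free fragment \cite{skipfree}, and there is a complete cyclic proof system \cite{cyclic}.

Our proof rests on the following observation. Let $f-g$ be the restriction of $f$ to the points where $g$ is undefined, and let $f\mathbin{@}g=f-(f-g)$. These operations are not terms in our signature, but they become terms when $f$ changes the truth value of a test.

\begin{lem}\label{lem:minus}
Let $\alpha$ be a test and let $a,c$ be functions with $c=\alpha c\alpha'$. Then
\[
\alpha-c=(c\sqcup1)\alpha\qquad\text{and}\qquad c-a=(a\alpha'\sqcup1)\,\alpha\,(a\alpha\sqcup c)\,\alpha'.
\]
\end{lem}
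\begin{proof}
For any $f$, the function $(f\alpha'\sqcup1)\alpha$ is undefined wherever $f\alpha'$ is defined, and agrees with $\alpha$ elsewhere. This gives the first equality, and shows that $(a\alpha'\sqcup 1)\alpha=\alpha-a\alpha'$. In the same way $(a\alpha\sqcup c)\alpha'=c-a\alpha$.
\end{proof}

A loop that is entered and then terminates changes the truth value of its guard. So Boolean reasoning about domains is available at the places where induction needs it.

\section{Preliminaries: ideals and representations}\label{sec:ideals}

Let $\A$ satisfy $\Sigma$. Write $x\preceq y$ for $y\sqcup x=y$; for functions this is inclusion of domains. By \eqref{eq:lrb} it is a preorder in which $x\sqcup y$ is a least upper bound of $x$ and $y$. Putting $y=0$ in \eqref{eq:off} gives $xz\preceq x$, so $1$ is a greatest element.

An \emph{ideal} is a nonempty $\preceq$-downset $I$ closed under $\sqcup$. Put $x\equiv_Iy$ if $m\sqcup x=m\sqcup y$ for some $m\in I$. Such an equality persists when $m$ is replaced by a $\preceq$-larger element. It follows that $\equiv_I$ is an equivalence relation respecting $\sqcup$, and that the class of $0$ is $I$. It also respects right multiplication, since $m\sqcup xz=m\sqcup(m\sqcup x)z$ by \eqref{eq:off}. Call $I$ \emph{prime} if $1\notin I$ and
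\[
x\notin I\And xz\in I\ \rightarrow\ (x\sqcup y)z\in I.
\]

\begin{lem}\label{lem:prime}
Every ideal $J$ with $s\not\equiv_Jt$ extends to a prime ideal $I$ such that $s\not\equiv_It$ and
\begin{equation}\label{eq:max}
a\sqcup s\equiv_Ia\sqcup t\quad\text{for all }a\notin I.
\end{equation}
\end{lem}
\begin{proof}
By Zorn's Lemma, take $I\supseteq J$ maximal with $s\not\equiv_It$. The ideal generated by $I$ and $a$ consists of the elements below some $m\sqcup a$ with $m\in I$, so maximality gives \eqref{eq:max}. We have $1\notin I$ because $1\sqcup s=1=1\sqcup t$. Suppose that neither $x$ nor $(x\sqcup y)z$ lies in $I$, and choose one $m\in I$ witnessing \eqref{eq:max} for both. Then $u=m\sqcup s$ and $v=m\sqcup t$ satisfy the premises of \eqref{eq:cases}. Hence $xz\sqcup m\sqcup s=xz\sqcup m\sqcup t$, and so $xz\notin I$.
\end{proof}

A \emph{model} of $\A$ is a set $X$ with a map from $\A$ to $\mathcal{P}(X)$ that preserves composition, override, $0$, $1$, tests and their complements. It need not be faithful. It is \emph{standard} if it also preserves while-do. We obtain models by Schein's method of determinative pairs, as used in \cite{tests}. For a prime ideal $I$, let $\sim_I$ be the equivalence generated by $\equiv_I$ and the pairs $(x,x\sqcup y)$ with $x\notin I$.

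\begin{lem}\label{lem:model}
The $\sim_I$-classes other than $I$ form a model $X_I$ under right multiplication. The elements undefined at the class $\bar1$ of $1$ are those of $I$.
\end{lem}
\begin{proof}
If $x\notin I$ then $x\sqcup y\notin I$, so $I$ is a class. For $x\notin I$, either $xz\notin I$ and $xz\sim_I(x\sqcup y)z$ by \eqref{eq:on}, or both elements lie in $I$ by primeness. Thus $\sim_I$ is a right congruence, and composition, $0$ and $1$ are preserved. By \eqref{eq:dist}, $x(y\sqcup z)$ is equivalent to $xy$ if $xy\notin I$ and to $xz$ otherwise, so override is preserved. Finally \eqref{eq:test} and $\beta\beta'=0$ make $\beta$ and $\beta'$ complementary restrictions of the identity.
\end{proof}

If $x\not\preceq y$, we may apply Lemma \ref{lem:prime} to the pair $x,0$ and the ideal generated by $y$. This gives the following.

\begin{cor}\label{cor:dom}
If the domain of $x$ is contained in that of $y$ in every model, then $x\preceq y$.
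\end{cor}

The laws of $\Sigma$ hold for functions. The equations are immediate, and \eqref{eq:park} follows by induction on the number of iterations. For \eqref{eq:cases}, note that wherever $xz$ is undefined, so is one of $x$ and $(x\sqcup y)z$.

Let $\K$ be the algebra freely generated by the actions and test variables subject to $\Sigma$. Every interpretation of the generators gives a standard model of $\K$. A \emph{tree model} is a standard model whose points form a prefix-closed set of words in the actions, with $p$ sending $w$ to $wp$ when $wp$ is present.

\begin{lem}\label{lem:constant}
Let $s\ne t$ in $\K$ and let $I$ be as in Lemma \ref{lem:prime}. Suppose that all points of $X_I$ satisfy the same atom $\alpha$. Then there is a tree model at whose root $s$ and $t$ differ, and exactly the elements of $I$ are undefined.
\end{lem}
\begin{proof}
Take the tree of words not in $I$, with $\alpha$ true everywhere. Write $x\le_Iy$ for the transitive relation $x\sqcup y\equiv_Iy$. We claim, for each term $r$ and node $w$, that $wr\in I$ if $r$ is undefined at $w$, and that $w_1\le_Iwr$ if $r$ sends $w$ to $w_1$.

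We use induction on $r$. Actions are immediate. If $\alpha\le\beta$ then $w\beta'\in I$ and $w\beta\equiv_Iw$, which deals with tests. Override follows from \eqref{eq:dist}. For a product $r_1r_2$ we may suppose that $r_1$ sends $w$ to $w_1$, so that $wr_1r_2\equiv_I(w_1\sqcup wr_1)r_2$. Now use primeness if $r_2$ is undefined at $w_1$, and \eqref{eq:on} otherwise. Lastly let $L=(\beta:r)$. If $\alpha\le\beta'$ then $wL\equiv_Iw$ by \eqref{eq:unroll}. If $\alpha\le\beta$ then $L$ is empty both in the tree and in $X_I$, by \eqref{eq:exit}.

So exactly the elements of $I$ are undefined at the root. The elements $s,t$ are not both in $I$. If both sent the root to $w$, then \eqref{eq:max} would give $s\equiv_Iw\sqcup s\equiv_Iw\sqcup t\equiv_It$, a contradiction.
\end{proof}

\section{Starting from composition and override}\label{sec:nfb}

If tests and loops are omitted from Section \ref{sec:ideals}, the hypothesis of Lemma \ref{lem:constant} is vacuous. We therefore already have a first completeness result.

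\begin{cor}\label{cor:loopfree}
The laws of $\Sigma$ that mention no tests prove every valid equation in composition, override, $0$ and $1$.
\end{cor}

We now show that no finite set of equations can replace \eqref{eq:cases}. Define terms by $C_0(x)=x$ and $C_i(x)=(a_i\sqcup C_{i-1}(x))z_i$, and consider
\[
C_n(x\sqcup y)\sqcup x=C_n(x)\sqcup x\sqcup C_n(y).\tag{$\varepsilon_n$}
\]
Both sides agree with $C_n(x)\sqcup x$ where $x$ is defined. Elsewhere both agree with $C_n(y)$, because $C_n(0)\le C_n(y)$. So $\varepsilon_n$ is valid. The same argument applies to binary relations, where $f\sqcup g$ consists of $f$ and the pairs of $g$ that start outside the domain of $f$.

\begin{thm}\label{thm:nfb}
The equational theory of functions with composition and override has no basis in finitely many variables. This remains true if any of $0$, $1$, tests and while-do are added, and if functions are replaced by binary relations.
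\end{thm}
\begin{proof}
We construct an algebra $\A_n$ that fails $\varepsilon_n$ but satisfies all valid equations with fewer than $n$ variables. Equations true of relations are true of functions, so this proves the relational statement too. It is enough to treat composition, override, $0$ and $1$, since we may take $0$ and $1$ as the only tests, with $(0:x)=1$ and $(1:x)=0$.

Take \emph{roots} $\rho_0,\dots,\rho_n$ and \emph{inner points} $\nu_1,\dots,\nu_n,\mu,\infty$. A function on these points is \emph{null} if it is undefined at every root. Call $f$ \emph{proper} if
\begin{itemize}
\item $\rho_0f=\infty$ and $\rho_jf\in\{\nu_j,\mu,\infty\}$ for $j\geq 1$, whenever these are defined, and
\item $f$ sends every inner point to $\infty$, except that a null $f$ may be undefined at one of the $\nu_j$.
\end{itemize}
If $f,g$ are proper then so are $fg$, $f\sqcup g$ and $(f\sqcup1)g$. By \eqref{eq:dist}, the functions $0$, $1$, $f$ and $f\sqcup1$, with $f$ proper, therefore form an algebra. To obtain $\A_n$, add a \emph{marked} copy of each of its elements that sends all of $\rho_1,\dots,\rho_n$ to $\mu$. Operations are computed on the underlying functions, and
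\begin{itemize}
\item $f\sqcup g$ is marked just when $f$ is marked, or $f$ is null and $g$ is marked;
\item $fg$ is marked just when $f$ is marked and $g$ fixes $\mu$, or $f$ fixes all roots and $g$ is marked.
\end{itemize}

To refute $\varepsilon_n$, choose proper elements as follows. Let $x$ be marked and undefined at $\rho_0$. Let $y$ be defined at $\rho_0$. Let $a_j$ send $\rho_j$ to $\nu_j$ and be undefined at the other roots, and let $z_j$ be null and undefined at $\nu_j$. Then $C_n(x)$ is null, while $C_n(x\sqcup y)$ is unmarked and defined at $\rho_0$. So only the right side of $\varepsilon_n$ is marked.

Now let $s=t$ be valid with fewer than $n$ variables, and suppose that some assignment makes $s$ marked and $t$ unmarked. After replacing variables $v$ by $0$, $1$ or $v\sqcup1$ where necessary, we may assume that all variables take proper values. Choose $i\geq1$ so that all of them are defined at $\nu_i$.

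We define interpretations $N_0,\dots,N_n$ by functions on the inner points and one new root $\rho$. On inner points the variables act as before. A marked variable sends $\rho$ to $\mu$. Let $v$ be unmarked. In $N_j$ with $j\geq1$, put $\rho v=\rho_jv$, except that the value $\mu$ is replaced by $\infty$. In $N_0$, put $\rho v=\infty$ if $v$ is defined at $\rho_0$ or $\rho_i$, and leave it undefined otherwise.

For $j\ge1$ and any term $u$, the value $\rho u$ in $N_j$ is $\rho_ju$, up to identifying $\mu$ with $\infty$ and $\rho$ with $\rho_j$. For $N_0$, start from $\rho$, or from $\rho_0$ or $\rho_i$ in the original assignment. In all three cases every variable is defined at every reachable inner point. After eliminating $0$, induction on $u$ shows that $u$ moves the starting root just when some member of a fixed set of variables is defined there. Otherwise $u$ fixes that root or is undefined, and which of these occurs depends only on $u$. Thus $u$ moves $\rho$ in $N_0$ if it moves $\rho_0$ or $\rho_i$, and otherwise behaves as it does at $\rho_0$.

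Consequently $u$ is null if and only if $\rho u$ is undefined in every $N_j$. Also, if $u$ fixes all roots then $\rho u=\rho$ in every $N_j$. By induction on $u$, it follows that if $u$ is marked then $\rho u=\mu$ in every $N_j$.

Call $u$ \emph{plain} if it is not null, is not marked and does not fix all roots. We claim that in some $N_j$ a plain $u$ sends $\rho$ into $W=\{\nu_1,\dots,\nu_n,\infty\}$. This holds for variables. If $u_1\sqcup u_2$ is plain, then its first non-null argument is plain and induction applies. Let $u_1u_2$ be plain. If $u_1$ fixes all roots then $u_2$ is plain. If $u_1$ is marked then $\mu u_2=\infty$. Otherwise $u_1$ is plain, and sends $\rho$ into $W$ in some $N_j$. We are done if $u_2$ is defined at that point. If it is not, then $u_2$ is null, and is either proper or $0$. Choose $N_k$ in which $\rho u_1u_2$ is defined. There $\rho u_1$ must be an inner point, so $\rho u_1u_2=\infty$. This proves the claim.

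The term $t$ is plain, as it has the same underlying function as $s$. So $\rho t\ne\mu=\rho s$ in some $N_j$, contrary to the validity of $s=t$.
\end{proof}

\section{Override and while-do}\label{sec:while}

We come to the main result.

\begin{thm}\label{thm:main}
An equation in composition, override, tests and while-do is valid for functions if and only if it follows from $\Sigma$.
\end{thm}

Soundness was noted in Section \ref{sec:ideals}. Completeness takes three steps. We first show that the models of $\K$ separate its elements, although their loops may be nonstandard. We then show that statements about domains transfer from standard models to all models. Finally we show that the two sides of a valid equation are restrictions of a single element of $\K$.

\subsection{Representing the free algebra}

\begin{pro}\label{pro:faithful}
If $s\neq t$ in $\K$, then $s$ and $t$ differ in some model.
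\end{pro}
\begin{proof}
Take $I$ from Lemma \ref{lem:prime}, with $J=\{0\}$. It suffices to show that $s\not\sim_It$. Let $\alpha$ be the atom true at $\bar1$. If it is true throughout $X_I$, use the tree of Lemma \ref{lem:constant}. Each generating pair of $\sim_I$ agrees at its root, while $s$ and $t$ do not.

Otherwise there is $c=\alpha c\alpha'$ outside $I$. Given $x\notin I$, use the terms of Lemma \ref{lem:minus} to form
\[
m=\big(\alpha-(c\mathbin{@}x)\big)\sqcup\alpha'.
\]
This is undefined at $\bar1$, so $m\in I$. In every model $m\sqcup x$ is total, so $m\sqcup x\sqcup y=m\sqcup x$ for all $y$, by Corollary \ref{cor:dom}. Hence $\sim_I$ coincides with $\equiv_I$, which separates $s$ from $t$.
\end{proof}

We may therefore prove equations and inequalities in $\K$ by checking them at every point of every model. All statements about points and domains below refer to all models unless we say otherwise. We write $\cup$ for a union of functions with disjoint domains; for elements of $\K$ this is an override.

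A \emph{condition} is a Boolean combination of statements ``$a$ is defined'', with $a\in\K$. If $G$ is a condition, so is ``$a$ is defined and its value satisfies $G$''. Write $f|G$ for the restriction of $f$ to the points satisfying $G$. Let $E$ be the set of finite overrides of elements $cy$, where $c,y\in\K$ and $c=\alpha c\alpha'$ for some atom $\alpha$. By \eqref{eq:exit}, $\beta(\beta:x)\in E$ for all $\beta$ and $x$.

\begin{lem}\label{lem:E}
If $f\in E$, $a\in\K$ and $G$ is a condition, then $f|G$, $fa$ and $af$ belong to $E$. Moreover $f=\bigcup_ic_iy_i$, where $c_i=\alpha_ic_i\alpha_i'$ for atoms $\alpha_i$, and the domains of the $c_i$ partition that of $f$.
\end{lem}
\begin{proof}
If $c=\alpha c\alpha'$, then $c|G$ is obtained from $c$ using $-$, $\mathbin{@}$ and $\sqcup$, so it lies in $\K$ by Lemma \ref{lem:minus}. Hence $f|G\in E$. If $f=c_1y_1\sqcup\dots\sqcup c_ky_k$, restrict $c_i$ to the condition that $c_iy_i$ is the first of these to be defined. This gives the last statement, and with it $fa\in E$. Finally $acy$ is the union of the $\gamma acy$ over all atoms $\gamma$. The factor $\gamma ac$ changes the atom if $\gamma=\alpha$, and the factor $\gamma a\alpha$ does so otherwise. With \eqref{eq:dist} this gives $af\in E$.
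\end{proof}

\subsection{Domains}

Lemma \ref{lem:E} lets us adapt three methods from dynamic logic: the closure of Fischer and Ladner \cite{fischerladner}, the induction argument of Kozen and Parikh \cite{kozenparikh}, and the unravelling of Ben-Ari, Halpern and Pnueli \cite{bhp}.

A \emph{stack} is a finite list of terms, and denotes their product. We write $r\cdot\sigma$ for the stack with first entry $r$ and remainder $\sigma$. Any finite set of terms lies in a finite set $\Gamma$ of stacks with the following properties. It contains the test variables and all subterms of its entries, as stacks of length one. It is closed under suffixes. It is also closed under the replacements
\begin{gather*}
(r_1r_2)\cdot\sigma\mapsto r_1\cdot r_2\cdot\sigma,\qquad
(r_1\sqcup r_2)\cdot\sigma\mapsto r_i\cdot\sigma\quad(i=1,2),\\
(\beta:r)\cdot\sigma\mapsto r\cdot(\beta:r)\cdot\sigma.
\end{gather*}
Fix such a set $\Gamma$. The \emph{type} $\tau_\xi$ of a point $\xi$ of a model is the set of stacks in $\Gamma$ defined at $\xi$. It determines the atom true at $\xi$. For an action $p$, write $\tau\to_p\tau_1$ if $\tau=\tau_\xi$ and $\tau_1=\tau_{\xi p}$ for some point $\xi$ of some model.

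A \emph{configuration} is a pair $(\tau,\sigma)$ with $\tau$ a type and $\sigma\in\tau$. An \emph{action move} takes $(\tau,p\cdot\sigma)$ to any $(\tau_1,\sigma)$ with $\tau\to_p\tau_1$. Any other configuration with nonempty stack has exactly one \emph{silent move}, which keeps $\tau$ and changes the first entry:
\begin{itemize}
\item a test is removed, and a product is split into its two factors;
\item $r_1\sqcup r_2$ becomes $r_1$ if $r_1\in\tau$, and $r_2$ otherwise;
\item $(\beta:r)$ is \emph{unrolled} to $r\cdot(\beta:r)$ if $\beta\in\tau$, and is removed otherwise.
\end{itemize}
Moves take configurations to configurations. A silent move preserves the value of the stack at every point of type $\tau$. In a standard model, the moves that follow the types of the points visited carry out the usual computation of the stack.

\begin{lem}\label{lem:fulfil}
From every configuration, some sequence of moves leads to an empty stack.
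\end{lem}
\begin{proof}
We prove the following by induction on $r$. Suppose that $r\cdot\sigma\in\tau_\xi$ and that $rz$ is defined at $\xi$, where $z\in\K$. Then $(\tau_\xi,r\cdot\sigma)$ leads to $(\tau_\eta,\sigma)$ for some point $\eta$, of some model, at which $z$ is defined. The lemma follows by applying this repeatedly with $z=1$.

Actions and tests are immediate, and products and overrides follow from the inductive hypothesis. Consider a loop $L=(\beta:r)$. Let $G$ be the condition on $\xi$ that either $L\cdot\sigma\notin\tau_\xi$, or $(\tau_\xi,L\cdot\sigma)$ leads to a configuration of the required kind. This is a condition because it depends only on $\tau_\xi$. It holds wherever $\beta'z$ is defined, so
\[
g:=(Lz)|G=\big((\beta Lz)|G\big)\sqcup\beta'z
\]
belongs to $\K$ by Lemma \ref{lem:E}.

We claim that $\beta rg\le g$. Suppose that $\beta rg$ is defined at $\xi$. Then $Lz$ has the same value there, and we must show that $\xi$ satisfies $G$. We may assume that $L\cdot\sigma\in\tau_\xi$. Unroll $L$ and apply the inductive hypothesis to $r$ and $g$. This leads to a configuration $(\tau_\eta,L\cdot\sigma)$ with $g$ defined at $\eta$. As $\eta$ satisfies $G$, so does $\xi$.

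Now \eqref{eq:exit} and \eqref{eq:park} give $Lz=Lg\le g$. Thus $G$ holds wherever $Lz$ is defined, as required.
\end{proof}

\begin{lem}\label{lem:realise}
Every finite path $\tau_0\to_{p_1}\dots\to_{p_k}\tau_k$ is the sequence of types along the branch $p_1\dots p_k$ of some tree model.
\end{lem}
\begin{proof}
Starting from this branch, we grow finite trees whose nodes $w$ carry types $\lambda(w)$, with $\lambda(w)\to_p\lambda(wp)$ on every edge. A \emph{task} is a node $w$ with a stack $\sigma\in\lambda(w)$. To perform it, follow the moves from $(\lambda(w),\sigma)$ along the tree. By Lemma \ref{lem:fulfil} there is no infinite sequence of silent moves. So either the stack empties, or an action move needs a missing child. In the second case, use Lemma \ref{lem:fulfil} to attach a new branch at that place, along which the stack empties. Schedule the tasks so that each is eventually performed. Regard the union of the trees as a tree model, with tests interpreted according to the labels.

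We show by induction on $r$ that a stack $r\cdot\sigma\in\Gamma$ lies in $\lambda(w)$ if and only if $r$ sends $w$ to a node $w_1$ with $\sigma\in\lambda(w_1)$. For an action $p$, a task supplies the child $wp$ when it is needed, and we use $\lambda(w)\to_p\lambda(wp)$. Tests and products are immediate. For $r_1\sqcup r_2$, the inductive hypothesis shows that $r_1\in\lambda(w)$ just when $r_1$ is defined at $w$.

For a loop, the ``if'' direction follows by applying \eqref{eq:unroll} backwards along a finite computation. For the converse, the labels correctly record the domains of all proper subterms of the loop. So the moves along the tree follow its standard computation. These moves empty the stack, hence the loop exits, and it does so at a node whose label contains $\sigma$.

It follows that $\lambda(w)$ is the type of $w$.
\end{proof}

Taking $k=0$, and $\Gamma$ large enough to determine a given condition, we obtain a transfer principle.

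\begin{cor}\label{cor:transfer}
A condition true at every point of every standard model is true at every point of every model.
\end{cor}

\subsection{Values}

Fix a valid equation $s=t$, and choose $\Gamma$ to contain $s$ and $t$. We solve the equations of the minimal automaton shared by $s$ and $t$. This plan is familiar from \cite{kozen,grabfok}; the difficulty here is to solve them with while-do.

The \emph{trace} of a sequence of moves is the path $\tau_0\to_{p_1}\dots\to_{p_k}\tau_k$ formed by its action moves. Let $\Tr(\tau,\sigma)$ be the set of traces of the sequences leading from $(\tau,\sigma)$ to an empty stack. It is nonempty by Lemma \ref{lem:fulfil}, and silent moves do not change it.

\begin{lem}\label{lem:traces}
A type $\tau$ contains $s$ if and only if it contains $t$, and then $\Tr(\tau,s)=\Tr(\tau,t)$.
\end{lem}
\begin{proof}
Realise a member of $\Tr(\tau,s)$ as a branch of a tree model. Then $s$ sends the root to the end of this branch, and so does $t$. The computation of $t$ must follow the branch, so it has the same trace. The converse is symmetric.
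\end{proof}

Let $V$ be the finite set of all sets $\Tr(\tau,\sigma)$, and call its members \emph{states}. A state $v$ has a type $\tau_v$ and an atom $\alpha_v$. Either $v$ is \emph{final}, consisting of one trace of length zero, or all its traces begin with the same action $p_v$. In the latter case $v$ has one successor of type $\tau$ whenever $\tau_v\to_{p_v}\tau$, formed by the remainders of its traces that begin with this step.

A point $\xi$ of type $\tau_v$ thus determines the \emph{run} of $v$ at $\xi$: apply $p_v$, pass to the successor of type $\tau_{\xi p_v}$, and continue until a final state is reached. If $v=\Tr(\tau,\sigma)$, a finite run ends at the point $\xi\sigma$. In a standard model all runs are finite.

Call a run \emph{quiet} if it is finite and its atom never changes. No loop is unrolled during a quiet run, as it could never be removed. All other moves decrease the number of symbols in the stack, so quiet runs have bounded length. Hence the statement that the run of $v$ is quiet is a condition.

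For $v,u\in V$, let $a_{vu}$ be the restriction of $p_v$ to the points of type $\tau_v$ at which the next state is $u$ and the rest of the run is not quiet. Let $*$ be a new symbol. Let $a_{v*}$ be defined at the points of type $\tau_v$ where the first step changes the atom and the rest of the run is quiet, and let it return the end of the run. If $v$ is final, all these functions are empty.

For fixed $v$, these functions have disjoint domains, which cover the points where the run of $v$ is not quiet. By Lemma \ref{lem:E} we have $a_{v*}\in E$, and $a_{vu}\in E$ when $\alpha_v\neq\alpha_u$. When $\alpha_v=\alpha_u$ the function $a_{vu}$ need not belong to $\K$, but $a_{vu}f\in E$ for every $f\in E$.

\begin{pro}\label{pro:solve}
There are elements $z_v\in E$ such that, with $z_*=1$,
\begin{equation}\label{eq:system}
z_v=\bigcup_{u\in V\cup\{*\}}a_{vu}z_u\qquad(v\in V).
\end{equation}
\end{pro}

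Two lemmas prepare for the proof. The first solves a single equation.

\begin{lem}\label{lem:star}
Let $\alpha$ be an atom, and let $e=\alpha e\alpha\in\K$ and $f=\alpha f\in E$ have disjoint domains. Then $g=eg\cup f$ for some $g\in E$.
\end{lem}
\begin{proof}
Write $f=\bigcup_ic_iy_i$ as in Lemma \ref{lem:E}, so that $c_i=\alpha c_i\alpha'$. Put $g_i=\alpha(\alpha:e\sqcup c_i)$. By \eqref{eq:unroll} we have $g_i=eg_i\cup c_i$. The $g_i$ have disjoint domains in standard models, and hence in all models by Corollary \ref{cor:transfer}. Take $g=\bigcup_ig_iy_i$.
\end{proof}

The second describes the cycles on which the atom is constant. The \emph{level graph} has vertex set $V$, with an edge from $v$ to each successor having the same atom as $v$.

\begin{lem}\label{lem:heads}
Let $C$ be a strongly connected component of the level graph that contains a cycle, and let $\alpha$ be its atom. There are a set $H\subseteq C$ meeting every cycle in $C$ and a loop $L=(\beta:r)$ with $\alpha\le\beta$, such that the states in $H$ have distinct types, each containing $L$.
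\end{lem}
\begin{proof}
Consider the graph of moves between the configurations whose states lie in $C$. Choose a strongly connected component $Q$ of this graph with no edge leaving it. Every path in $C$ starting from the state of a member of $Q$ lifts to $Q$. So $Q$ maps onto $C$, and some power of each cycle in $C$ lifts to a cycle in $Q$.

Every cycle in $Q$ contains an unrolling move, at some stack $L\cdot\sigma$. Since the atom is constant, $L\cdot\sigma$ remains a suffix of every later stack. Any two stacks at which unrolling occurs in $Q$ are therefore suffixes of one another, and so are equal. Take $H=\{\Tr(\tau,L\cdot\sigma)\mid(\tau,L\cdot\sigma)\in Q\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:solve}]
We first follow each run as far as its first change of atom. Fix $u\in V\cup\{*\}$. Put $d_v=a_{vu}$ if $u=*$ or $\alpha_u\neq\alpha_v$, and $d_v=0$ otherwise. We find elements $b_{vu}\in E$ with
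\begin{equation}\label{eq:level}
b_{vu}=d_v\cup\bigcup_{k\in V,\ \alpha_k=\alpha_v}a_{vk}b_{ku}\qquad(v\in V).
\end{equation}
Treat each component $C$ of the level graph after all other components reachable from it. If $C$ has no cycle, then \eqref{eq:level} is a definition. Otherwise take $\alpha$, $H$ and $L$ from Lemma \ref{lem:heads}. As $C\setminus H$ has no cycles, substitution eliminates the unknowns indexed by $C\setminus H$ and leaves equations
\[
b_{hu}=f_h\cup\bigcup_{k\in H}e_{hk}b_{ku}\qquad(h\in H).
\]
Here $f_h\in E$, and $e_{hk}$ is a finite disjoint union of words restricted to conditions, leading from points of type $\tau_h$ to points of type $\tau_k$. These types are distinct for distinct members of $H$. So the union of all the $e_{hk}$ has the form $\bigcup_ww|G_w$, for finitely many words $w$ and disjoint conditions $G_w$. By Lemmas \ref{lem:minus} and \ref{lem:E},
\[
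e:=\bigsqcup_w\Big(\alpha-\big((\alpha L)|\neg G_w\big)\Big)\,w\,\alpha
\]
belongs to $\K$. It agrees with that union wherever $\alpha L$ is defined, and in particular at all points of the types $\tau_h$. Lemma \ref{lem:star} gives $g\in E$ with $g=eg\cup\bigcup_hf_h$. The elements $b_{hu}=g|\tau_h$, restricted to the points of type $\tau_h$, then solve the equations for $H$. This establishes \eqref{eq:level}.

In a standard model runs are finite, so \eqref{eq:level} has only one solution, obtained by following runs. There the $b_{vu}$ have disjoint domains for fixed $v$, start at the atom $\alpha_v$, and end at $\alpha_u$ when $u\ne*$. By Corollary \ref{cor:transfer}, the same is true in every model.

It remains to solve $z_v=\bigcup_ub_{vu}z_u$, since substituting \eqref{eq:level} into this system gives \eqref{eq:system}. All its coefficients lie in $E$, so we can eliminate the unknowns one at a time. To eliminate $z_v$, use Lemma \ref{lem:star} to find $g_u\in E$ with $g_u=b_{vv}g_u\cup b_{vu}$ for each remaining index $u\neq v$, including $*$. Replace $b_{ku}$ by $b_{ku}\cup b_{kv}g_u$ for $k,u\neq v$.

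In a standard model the $g_u$ and the new coefficients are again obtained by following runs. So the assertions about domains and atoms hold for them there, and hence in every model. A solution of the smaller system extends to the larger one by $z_v=\bigcup_{u\neq v}g_uz_u$, which lies in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In a standard model, \eqref{eq:system} shows that $z_v$ is defined at exactly those points of type $\tau_v$ where the run of $v$ is not quiet. By Corollary \ref{cor:transfer} this holds in every model. For $\sigma\in\Gamma$ put
\[
Z_\sigma=\Big(\bigcup_{\tau\ni\sigma}z_{\Tr(\tau,\sigma)}\Big)\sqcup\sigma.
\]
This element of $\K$ has the same domain as $\sigma$. Let $\xi$ be in that domain and let $v=\Tr(\tau_\xi,\sigma)$. Then $\xi Z_\sigma$ is the end of the run of $v$ if that run is quiet, and is $\xi z_v$ otherwise. In either case it depends only on $\xi$ and $v$.

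Three facts follow. First, $Z_s=Z_t$ by Lemma \ref{lem:traces}. Second, a silent move from $(\tau_\xi,\sigma)$ does not change $\xi Z_\sigma$. Third, $Z_{p\cdot\sigma}=pZ_\sigma$ for an action $p$. Indeed, this is \eqref{eq:system} where the rest of the run is not quiet, and elsewhere both sides return the end of the run.

We now show by induction on $r$ that
\[
rZ_\sigma\le Z_{r\cdot\sigma}\qquad\text{whenever }r\cdot\sigma\in\Gamma.
\]
Actions are covered by the third fact. Tests, products and overrides follow from the second fact and the inductive hypothesis. For $L=(\beta:r)$ these give
\[
\beta rZ_{L\cdot\sigma}\le\beta Z_{r\cdot L\cdot\sigma}\le Z_{L\cdot\sigma}
\qquad\text{and}\qquad\beta'Z_{L\cdot\sigma}=\beta'Z_\sigma.
\]
By \eqref{eq:exit} and \eqref{eq:park} we obtain $LZ_\sigma=LZ_{L\cdot\sigma}\le Z_{L\cdot\sigma}$.

For the empty stack we have $Z_\sigma=1$. So $s\le Z_s$, and as their domains agree, $s=Z_s$. Likewise $t=Z_t$. Thus $s=t$ in every model, hence in $\K$ by Proposition \ref{pro:faithful}. This means that $s=t$ follows from $\Sigma$.
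\end{proof}

\section{Adding update}\label{sec:update}

The \emph{update} $f[g]$ of \cite{bjsv,override} is $(g\sqcup f)\mathbin{@}f$. In the presence of $1$ it yields the domain operation $D(f):=f[1]$. The following laws are valid:
\begin{equation}\label{eq:update}
\begin{gathered}
x[y]=D(x)(y\sqcup x),\qquad D(x)(x\sqcup y)=x,\\
D(x)\le1,\qquad D(x)\preceq x,\qquad D(x)D(y)=D(y)D(x).
\end{gathered}
\end{equation}

\begin{thm}\label{thm:update}
An equation in composition, override, update, tests and while-do is valid for functions if and only if it follows from $\Sigma$ and \eqref{eq:update}.
\end{thm}
\begin{proof}
Let $\K$ now be the free algebra for the enlarged system. In any model, \eqref{eq:update} forces $D(x)$ to be the identity on the domain of $x$. So update is correctly represented.

Proposition \ref{pro:faithful} needs a new proof. Take $I$ as there and suppose that $s\sim_It$; then $s,t\notin I$. A chain from $s$ to $t$ consists of $\equiv_I$-steps and finitely many pairs $(x_i,x_i\sqcup y_i)$ with $x_i\notin I$. Let $e$ be the product of the $D(x_i)$. It fixes $\bar1$, so $es\notin I$, and $em\in I$ for all $m\in I$. By \eqref{eq:dist}, left multiplication by $e$ preserves $\equiv_I$. By \eqref{eq:update} it identifies each pair $(x_i,x_i\sqcup y_i)$. Hence $es\equiv_Iet$. Also $es\le s$ and $et\le t$, by \eqref{eq:on} and $D(x_i)\le 1$. Now \eqref{eq:max} gives
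\[
s=es\sqcup s\equiv_Ies\sqcup t\equiv_Iet\sqcup t=t,
\]
a contradiction.

For the rest of Section \ref{sec:while}, write update in terms of $D$, and let a silent move remove an entry $D(r)$ just as it removes a test. In Lemma \ref{lem:realise}, the case of $D(r)$ follows from the inductive hypothesis for $r$. The other inductions use only that this entry is a restriction of the identity. Atoms and loop guards are as before, so the remaining arguments are unchanged.
\end{proof}

\section{Conclusions and open problems}

The valid equations of functions with composition, override, tests and while-do have a finite quasiequational axiomatisation, with or without update. Without update, implications are unavoidable even before loops are added. This contrasts with override alone, whose equational theory is finitely based.

Our derivations use override even when the equation to be proved involves only composition, if-then-else and while-do. Override separates the exits of a loop in Lemma \ref{lem:star}, and it expresses the invariants in Lemma \ref{lem:fulfil}. We have not settled whether finitely many quasiequations in the smaller signature, true in all algebras of functions, prove all of its valid equations.

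Theorem \ref{thm:nfb} raises two further questions. What is the complexity of deciding whether a finite algebra satisfies all valid equations of composition and override? And is there an analogue of Corollary \ref{cor:loopfree} for binary relations, where \eqref{eq:dist} fails?

\end{document}
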